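\documentclass[a4paper, 12pt]{article}

\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}

\newenvironment{proof}[1][Proof]
      {\medskip\noindent{\bf #1:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\begin{document}

\title{A Short Proof of Conlon's Bound on the\\ Ramsey Multiplicity of Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
A theorem of Conlon says that, once $n$ is large, every two-colouring of
the edges of $K_n$ has at least
\[\frac{n^t}{C^{(1+o(1))t^2}}\]
monochromatic copies of $K_t$, for a constant $C \approx 2.18$ defined
through a differential equation. We prove this, with the same constant,
by a half-page induction and some elementary calculus. The error term in
the exponent improves from $o(t^2)$ to $O(t)$.
\end{abstract}

\section{Introduction}

Write $k_t(n)$ for the smallest number of monochromatic $K_t$s that a
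red/blue-colouring of the edges of $K_n$ can have. By averaging, the
proportion $k_t(n)/\binom{n}{t}$ is non-decreasing in $n$, and its limit
\[c_t = \lim_{n \rightarrow \infty} \frac{k_t(n)}{\binom{n}{t}}\]
is known as the Ramsey multiplicity constant of $K_t$.

The first general estimates are due to Erd\H{o}s \cite{E62}. Random
colourings on the one side, and the Erd\H{o}s--Szekeres bound \cite{ES35}
for Ramsey numbers on the other, give
\[4^{-(1+o(1))t^2} \leq c_t \leq 2^{1-\binom{t}{2}}.\]
The upper estimate is exact when $t = 3$, by Goodman's theorem
\cite{G59}, but Thomason \cite{T89} showed that it is not exact for any
larger $t$. Recent work on small $t$ may be found in \cite{PPSS} and
\cite{EF26}.

For large $t$, the best lower bound on record (see \cite{EF26}) is that
of Conlon \cite{C12}, who replaced the $4$ by a constant
$C \approx 2.18$. This is the result we shall reprove. All logarithms
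are natural.

\begin{theorem}[Conlon]\label{main}
For $0 < \epsilon < 1$, let $\tau_\epsilon$ be the solution of
\begin{equation}\label{ode}
\tau'(x) = \log \tau(x) \, \frac{\tau(x)(1-\tau(x))}{x - (1+x)\tau(x)},
\qquad \tau(0) = \epsilon.
\end{equation}
Put $L = \lim_{\epsilon \rightarrow 0} \tau_\epsilon(1)$ and
$C = (L(1-L))^{-1/2}$. Then
\[c_t \geq C^{-(1+o(1))t^2}.\]
\end{theorem}

The only earlier proof that we know of is the original one. It runs the
Erd\H{o}s--Szekeres argument with a degree threshold attached to each
pair $(k,l)$ of clique sizes, and so bounds $c_t$ by a minimum over
lattice paths. Most of the work lies in estimating this minimum. The
thresholds are taken from $\tau_\epsilon$, neighbouring paths are
compared by Taylor expansion with errors tracked in terms of $\epsilon$,
and a second family of thresholds is spliced in near $k = l$, where the
first lacks the required symmetry.

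We keep Conlon's inductive step, in which one either finishes inside a
single neighbourhood or sums over many of them, but apply it to a
different statement. The number of vertices is written as $x + y$, and
red cliques are counted in terms of $x$ alone, blue cliques in terms of
$y$ alone. The induction then gives an explicit product, so there are no
paths to compare and nothing special happens at $k = l$. This is done in
Section~2. In Section~3 we estimate the product and check that the
resulting constant is exactly $C$. The proof is self-contained and shows,
for every $t \geq 2$, that
\begin{equation}\label{explicit}
c_t \geq \left(\frac{1-L}{2}\right)^t C^{-t^2}.
\end{equation}

\section{Separating the colours}

It is convenient, as is usual in counting homomorphisms, to allow
repeated vertices.

\medskip\noindent
{\bf Definition} {\it A red $k$-tuple is a sequence of $k$ vertices, any
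two of which are either equal or joined by a red edge. Blue tuples are
defined in the same way.}
\medskip

Fix a real number $0 < z < 1$, and put
\[p_j = z^{1/j}, \qquad A_k = \prod_{j=1}^{k} (1-p_j)^{j-1}.\]
These definitions are made so that $p_j^j = z$ and
$A_k = (1-p_k)^{k-1} A_{k-1}$, with $A_1 = 1$.

\begin{theorem}\label{split}
Let $k, l \geq 1$ be integers and let $x, y > 0$ be real numbers. If
$n \geq x + y$, then every red/blue-colouring of the edges of $K_n$ has
at least
\[z^{l-1} A_k \, x^k\]
red $k$-tuples or at least
\[z^{k-1} A_l \, y^l\]
blue $l$-tuples.
\end{theorem}

\begin{proof}
We use induction on $k + l$. If $k = 1$, there are $n \geq z^{l-1} x$ red
$1$-tuples, and the case $l = 1$ is symmetric. So let $k, l \geq 2$.

Let $R(v)$ consist of the vertex $v$ and its red neighbours, and $B(v)$
of $v$ and its blue neighbours. Since $|R(v)| + |B(v)| > x + y$, every
vertex satisfies at least one of
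\[|R(v)| \geq (1-p_k)x + p_l y, \qquad |B(v)| \geq p_k x + (1-p_l)y.\]
As $n \geq x + y$, either at least $x$ vertices satisfy the first
inequality or at least $y$ satisfy the second. Exchanging the colours,
and $(k,x)$ with $(l,y)$, exchanges these two cases, so we may assume
the former.

For each of these vertices $v$, apply the induction hypothesis inside
$R(v)$, with clique sizes $k-1$ and $l$ and with $(1-p_k)x$ and $p_l y$
in place of $x$ and $y$. If for some $v$ this gives at least
\[z^{k-2} A_l \, (p_l y)^l = z^{k-1} A_l \, y^l\]
blue $l$-tuples, there is nothing more to prove. Otherwise each of these
sets $R(v)$ contains at least
\[z^{l-1} A_{k-1} \, ((1-p_k)x)^{k-1} = z^{l-1} A_k \, x^{k-1}\]
red $(k-1)$-tuples. Writing $v$ in front of such a tuple gives a red
$k$-tuple, and no $k$-tuple arises twice. With at least $x$ choices for
$v$, we obtain at least $z^{l-1} A_k \, x^k$ red $k$-tuples.
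\end{proof}

Now take $k = l = t \geq 2$, $x = y = n/2$ and $z = u^t$, where
$0 < u < 1$. At most $\binom{t}{2} n^{t-1}$ of the $t$-tuples repeat a
vertex, and each monochromatic $K_t$ accounts for $t!$ of the others.
Letting $n \rightarrow \infty$, we conclude that
\begin{equation}\label{product}
c_t \geq 2^{-t} \, u^{t(t-1)} \prod_{j=1}^{t} (1 - u^{t/j})^{j-1}.
\end{equation}
This finishes the combinatorial part of the proof. With $u = 1/2$ and
the crude estimate $1 - u^{t/j} \geq 1/2$, it already gives Conlon's
preliminary bound $c_t \geq (2\sqrt{2})^{-(1+o(1))t^2}$. For
Theorem~\ref{main} we shall take $u = L$.

\section{Identifying the constant}

For $0 < u < 1$, define
\[J(u) = \int_0^1 \frac{u^{1/s}}{1 - u^{1/s}} \, ds
= -\log u \int_0^u \frac{dv}{(1-v)(\log v)^2},\]
the two integrals being related by the substitution $v = u^{1/s}$. The
first form shows that $0 < J(u) < u/(1-u)$ and that $J$ is a strictly
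increasing continuous function from $(0,1)$ onto $(0,\infty)$. We can use
$J$ to solve \eqref{ode}, because that equation becomes linear when $x$
is regarded as a function of $\tau$.

\begin{theorem}\label{limit}
For $0 < \epsilon < 1$, equation \eqref{ode} has a unique solution on
$[0,1]$. The limit $L$ exists, and it is the unique number in $(0,1)$
with $J(L) = 1$.
\end{theorem}

\begin{proof}
Differentiating the second form of $J$ shows that $X = J$ satisfies
\begin{equation}\label{linear}
X'(u) = \frac{X(u) - u/(1-u)}{u \log u}
= \frac{X(u) - (1+X(u))u}{u(1-u)\log u}.
\end{equation}
Adding a multiple of $\log u$ to a solution gives another solution, so
\eqref{linear} also holds for
\[X_\epsilon(u) = J(u) - J(\epsilon) \frac{\log u}{\log \epsilon}.\]
For $\epsilon \leq u < 1$ we have
\begin{equation}\label{squeeze}
J(u) - J(\epsilon) \leq X_\epsilon(u) \leq J(u) < \frac{u}{1-u},
\end{equation}
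so $X_\epsilon'(u) > 0$ by \eqref{linear}, and $X_\epsilon$ increases
from $0$ to $\infty$ on $[\epsilon, 1)$. By \eqref{linear} again, its
inverse function solves \eqref{ode}. The right-hand side of \eqref{ode}
is smooth near the graph of this solution, so there is no other.

Thus $X_\epsilon(\tau_\epsilon(1)) = 1$, and \eqref{squeeze} gives
$1 \leq J(\tau_\epsilon(1)) \leq 1 + J(\epsilon)$. Since
$J(\epsilon) \rightarrow 0$ as $\epsilon \rightarrow 0$, it follows that
$\tau_\epsilon(1) \rightarrow J^{-1}(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f(s) = s \log(1 - L^{1/s})$, which is negative and decreasing on
$(0,1]$. Taking $u = L$ in \eqref{product} and comparing the sum with an
integral, we find that
\begin{align*}
\log c_t &\geq -t \log 2 + t^2 \log L + t \sum_{j=1}^{t} f(j/t)\\
&\geq t \, (f(1) - \log 2) + t^2 \left(\log L + \int_0^1 f(s) \, ds\right).
\end{align*}
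Integration by parts, together with $J(L) = 1$, gives
\[\int_0^1 f(s) \, ds
= \frac{\log(1-L)}{2} - \frac{\log L}{2} \int_0^1 \frac{L^{1/s}}{1 - L^{1/s}} \, ds
= \frac{\log(1-L) - \log L}{2}.\]
The coefficient of $t^2$ is therefore
$\frac{1}{2} \log(L(1-L)) = -\log C$. As $f(1) = \log(1-L)$, this is
\eqref{explicit}, and the theorem follows.
\end{proof}

Numerically, the root of $J(L) = 1$ is $L \approx 0.699$, which gives
$C \approx 2.18$.

\section{Concluding remarks}

In the language of \cite{C12}, the proof of Theorem~\ref{split} uses
\[\frac{x}{x+y} \, (1 - p_k) + \frac{y}{x+y} \, p_l\]
as its threshold for the red degree. This is an average of a threshold
suited to counting red cliques and one suited to counting blue cliques.
The weights depend on the steps already taken, which a threshold
determined by $(k,l)$ cannot do, and this is what removes the difficulty
at the diagonal. Degree thresholds are also used to count cliques in the
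Ramsey trees of Feige, Kenyon and Kogan \cite{FKK17}, mainly for cliques
of order comparable to $\log n$.

One can arrive at $L$ without the differential equation. For a general
fixed $u$, the bound \eqref{product} gives
$\log c_t \geq t^2 \Phi(u) - O(t)$, where
\[\Phi(u) = \log u + \int_0^1 s \log(1 - u^{1/s}) \, ds.\]
Since $\Phi'(u) = (1 - J(u))/u$, the best choice is $u = L$. In other
words,
\[\log C = -\max_{0 < u < 1} \Phi(u).\]
In particular, no other choice of $u$ will help with the conjecture, made
in \cite{C12}, that $C$ can be lowered.

The analogue of Theorem~\ref{main} for $q$ colours is not worked out in
\cite{C12}, but our induction gives one with little change. Fix
$0 < u < 1/(q-1)$, let $z = u^t$ and replace $1 - p_j$ by $1 - (q-1)p_j$
in the definition of $A_k$. Given $k_1, \dots, k_q \leq t$ and
$n \geq x_1 + \dots + x_q$, there is a colour $i$ for which at least
$x_i$ vertices have a neighbourhood in that colour (the vertex itself
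included) of size at least
\[(1 - (q-1)p_{k_i}) \, x_i + \sum_{m \neq i} p_{k_m} x_m,\]
because these $q$ quantities add up to $x_1 + \dots + x_q$. The proof of
Theorem~\ref{split} then shows that some colour $i$ has at least
$z^{\sum_{m \neq i} (k_m - 1)} A_{k_i} x_i^{k_i}$ monochromatic
$k_i$-tuples. Taking every $k_i = t$ and every $x_i = n/q$, we see that
the limiting proportion of monochromatic $K_t$s is at least
\[\exp\left\{t^2 \left((q-1) \log u
+ \int_0^1 s \log\left(1 - (q-1)u^{1/s}\right) ds\right) - O_{q,u}(t)\right\}.\]

\begin{thebibliography}{9}

\bibitem{C12} D. Conlon, On the Ramsey multiplicity of complete graphs,
{\it Combinatorica} {\bf 32} (2012), 171--186; arXiv:0711.4999.

\bibitem{E62} P. Erd\H{o}s, On the number of complete subgraphs contained
in certain graphs, {\it Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}
{\bf 7} (1962), 459--464.

\bibitem{ES35} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in
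geometry, {\it Compositio Math.} {\bf 2} (1935), 463--470.

\bibitem{EF26} C. Even-Zohar and N. Feinstein, Improved constructions for
Ramsey multiplicities, arXiv:2612.16697.

\bibitem{FKK17} U. Feige, A. Kenyon and S. Kogan, On the profile of
multiplicities of complete subgraphs, arXiv:1703.09682.

\bibitem{G59} A. W. Goodman, On sets of acquaintances and strangers at
any party, {\it Amer. Math. Monthly} {\bf 66} (1959), 778--783.

\bibitem{PPSS} O. Parczyk, S. Pokutta, C. Spiegel and T. Szab\'o, New
Ramsey multiplicity bounds and search heuristics, arXiv:2206.04036.

\bibitem{T89} A. Thomason, A disproof of a conjecture of Erd\H{o}s in
Ramsey theory, {\it J. London Math. Soc. (2)} {\bf 39} (1989), 246--255.

\end{thebibliography}

\end{document}
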